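\documentclass[a4paper,11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{fullpage,amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\A}{\mathcal{A}}
\newcommand{\G}[1]{\mathcal{#1}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CIS}[1]{[\![#1]\!]}
\DeclareMathOperator{\hull}{hull}
\DeclareMathOperator{\slack}{slack}
\DeclareMathOperator{\Var}{Var}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\title[Finite $k$-antecedental axiomatizations]
{Gaussian conditional independence has a finite \\
$k$-antecedental axiomatization for every $k$}
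\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Conditional independence among regular Gaussian random variables has no finite
axiomatization. Boege proved that the valid inference rules with two antecedents
nevertheless follow from the gaussoid axioms, which are rules on three variables.
We establish such a theorem for every number of antecedents: each valid rule with
at most $k \ge 2$ elementary antecedents, over any ground set, follows from a
valid rule on at most $3k-3$ variables. At least $k+1$ variables are needed. As a
consequence, the Gaussian implication problem is fixed-parameter tractable in the
number of antecedents. The proof rests on an amalgamation theorem: realizable
structures which are placed in faces of a cube satisfying a Hall-type inequality
have a realizable union. The bound holds for positive Gaussians over all ordered
fields, for algebraic Gaussians over all infinite fields and, with $3k$ in place
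of $3k-3$, for discrete random variables.
\end{abstract}

\maketitle

\section{Introduction}
\label{sec:Intro}

Since the work of Dawid~\cite{Dawid} and Pearl~\cite{Pearl}, conditional
independence (CI) has been treated as a calculus in which new independences are
deduced from given ones without computing any probabilities. Its steps are
\emph{inference rules}
\[
  \bigwedge \G L \;\Rightarrow\; \bigvee \G M,
\]
which assert that a distribution satisfying all CI~statements in~$\G L$, the
\emph{antecedents}, satisfies one of the \emph{consequents} in~$\G M$. The basic
problem of the subject is to describe the rules which are valid for a given class
of distributions.

A finite description does not exist. This was proved by Studený~\cite{Stu92} for
discrete random variables and by Sullivant~\cite{Sullivant} and
Šimeček~\cite{Simecek} for Gaussians. Deciding the validity of a rule is
polynomial-time equivalent to the existential theory of the reals in the Gaussian
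case~\cite{Incidence}, and it is undecidable in the discrete case~\cite{Li,KY}.
All of these results use rules with more and more antecedents. At the other end of
the scale, Studený~\cite{Stu94} confirmed a revised conjecture of Pearl and Paz by
deriving all discrete rules with two antecedents from the semigraphoid axioms.
Boege~\cite{Boege} derived all Gaussian rules with two elementary antecedents from
the gaussoid axioms of Matúš~\cite{MatusGaussian} and
Lněnička--Matúš~\cite{LM}. His proof sorts the pairs of statements into a few
orbits of the hyperoctahedral group and writes down matrices for each orbit.

With three antecedents the gaussoid axioms no longer suffice
\cite[Lemma~10]{LM}. As far as we know, it has been open for every $k \ge 3$
whether finitely many axioms of the same kind account for the Gaussian rules with
$k$ antecedents. The difficulty is that conditioning sets may be arbitrarily
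large, so that three statements can involve any number of variables. One cannot
shrink them by merging variables, because a pair of scalar Gaussians is not a
scalar Gaussian.

In this article we answer the question for all~$k$. By Theorem~\ref{Main}, every
valid Gaussian rule with at most $k$ antecedents follows from a valid rule on at
most $3k-3$ variables. For $k=2$ this is the completeness theorem of~\cite{Boege},
and in general the bound is optimal up to a factor of three. Thus the length of
the conditioning sets plays no role in the failure of finite axiomatizability or
in the hardness of inference: for fixed~$k$ there are finitely many axioms and a
polynomial-time algorithm, whose exponent does not depend on~$k$. The same method
gives a linear bound for discrete random variables.

The main tool is a way to build realizable CI~structures from smaller ones.
Boege and Kahle~\cite{BK} constructed gaussoids by placing small gaussoids in
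distant faces of a cube. The resulting structures are in general not realizable.
Theorem~\ref{Amalgam} gives a counting condition on the faces under which this
construction preserves realizability, whatever the pieces are.

Section~\ref{sec:Prelim} fixes notation and Section~\ref{sec:Main} states the
results and outlines the proof. Section~\ref{sec:Shift} contains its combinatorial
part and Section~\ref{sec:Free} its algebraic part. They are put together in
Section~\ref{sec:Proof}. Section~\ref{sec:Remarks} gives the lower bound, treats
antecedents about sets of variables and lists open questions.

\section{Preliminaries}
\label{sec:Prelim}

Let $N$ be a finite set. We identify elements with singletons and write unions by
juxtaposition. An \emph{(elementary) CI~statement} is a symbol $(ij|K) = (ji|K)$
with distinct $i,j \in N$ and $K \subseteq N \setminus ij$. It says that the
variables $i$ and $j$ are independent given those in~$K$. The set of all
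statements is~$\A_N$, and its subsets are \emph{CI~structures}.

As in~\cite{Boege}, we work in either of two settings. In the \emph{positive
setting}, $\K$ is an ordered field and a symmetric matrix over~$\K$ is called
\emph{admissible} if all its principal minors are positive. In the \emph{algebraic
setting}, $\K$ is an infinite field and admissible means that all principal minors
are non-zero. A CI~structure is \emph{realizable} if it equals
\[
  \CIS{\Sigma} := \{ (ij|K) \in \A_N : \det \Sigma_{iK,jK} = 0 \}
\]
for an admissible~$\Sigma$. A rule is \emph{valid} if all realizable structures
satisfy it. Regular Gaussian distributions correspond to the positive setting
over~$\R$, with $\Sigma$ the covariance matrix. One setting is fixed throughout.
In each of them the \emph{gaussoid axioms}
\begin{align*}
  (ij|L) \wedge (ik|jL) &\;\Rightarrow\; (ik|L) \wedge (ij|kL), \\
  (ij|L) \wedge (ik|L) &\;\Leftrightarrow\; (ij|kL) \wedge (ik|jL), \\
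  (ij|L) \wedge (ij|kL) &\;\Rightarrow\; (ik|L) \vee (jk|L)
\end{align*}
are valid; see \cite{MatusGaussian} and \cite[Section~4]{Boege}.

\subsection*{Faces and minors}
The subsets of $N$ are the vertices of the \emph{$N$-cube}. For disjoint
$S,K \subseteq N$, the \emph{face} $F = (S|K)$ consists of the vertices $Y$ with
$K \subseteq Y \subseteq KS$. The elements of $S$ are its \emph{directions} and
$\dim F = |S|$. In particular, CI~statements are the faces of dimension two. The
\emph{hull} of a non-empty family of faces $(S_c|K_c)$ is the smallest face
containing them. It is $(S|K)$ with $K = \bigcap K_c$ and
$S = \bigcup K_cS_c \setminus K$.

A face $F' = (S'|K')$ contained in $F = (S|K)$ corresponds to the face
$F'|_F := (S'|K' \setminus K)$ of the $S$-cube. Let $\A_F$ be the set of
statements contained in~$F$. The \emph{minor} of $\G G \subseteq \A_N$ on $F$ is
the CI~structure $\G G|_F := \{ \alpha|_F : \alpha \in \G G \cap \A_F \}$ over~$S$;
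cf.~\cite{MatusMinors,BK}.

An \emph{instance} of a rule over $S$ is obtained by embedding $S$ into another
ground set and adding a fixed set $L$, disjoint from~$S$, to all conditioning
sets. Thus a structure satisfies all instances of a rule if and only if its minors
of dimension $|S|$ satisfy the rule under every labeling. In this sense the
gaussoid axioms are rules on three variables. A \emph{weakening} of a rule is
obtained by adding antecedents or consequents.

\subsection*{Residuals}
Let $e_i$ be the unit vectors and let $E_K$ be the span of those with $i \in K$.
Given an admissible $\Sigma$ and $i \notin K$, the \emph{residual} $x_{i|K}$ is
the unique vector $x \in e_i + E_K$ with $(\Sigma x)_K = 0$. For $r \notin K$ we
have $(\Sigma x)_r = \det \Sigma_{iK,rK} / \det \Sigma_K$. Hence
\begin{equation} \label{eq:res}
  (\Sigma x_{i|K})_i \ne 0, \qquad\text{and}\qquad
  (\Sigma x_{i|K})_r = 0 \;\Leftrightarrow\; (ir|K) \in \CIS{\Sigma}
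  \quad\text{for $r \notin iK$}.
\end{equation}
For a face $F = (S|K)$, the residuals $x_{s|K}$, $s \in S$, form a basis of the
\emph{residual space}
\[
  \G X_F := \{ x \in E_{KS} : (\Sigma x)_K = 0 \}.
\]
Their Gram matrix with respect to $\Sigma$ is the Schur complement
$\Sigma_F := \Sigma_S - \Sigma_{S,K} \Sigma_K^{-1} \Sigma_{K,S}$, the conditional
covariance matrix of $S$ given~$K$. It is admissible, since its principal minors
are quotients of those of~$\Sigma$. The projection $x \mapsto x_S$ is an
isomorphism $\G X_F \to \K^S$, and $(\Sigma x)_S = \Sigma_F x_S$ on~$\G X_F$. For
$F' \subseteq F$ it therefore carries the residuals of $F'$ under $\Sigma$ to the
residuals of $F'|_F$ under $\Sigma_F$ and preserves their Gram matrix. In
particular $\CIS{\Sigma_F} = \CIS{\Sigma}|_F$. So minors of realizable structures
are realizable, and instances of valid rules are valid.

\subsection*{Specialization}
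We use the field $\K(\eps)$, ordered in the positive setting so that $\eps$ is a
positive infinitesimal, and its local subring $\G O$ of functions without a pole
at~$0$. Given finitely many non-zero elements of~$\K(\eps)$, there is a value of
$\eps$ in $\K$ at which all of them are defined, non-zero and, in the positive
setting, of unchanged sign. Indeed, any value outside a finite set, respectively
any sufficiently small positive value, will do. Thus matrices over $\K(\eps)$ can
be \emph{specialized} to $\K$ preserving finitely many polynomial equations,
inequations and sign conditions. This is the device of \cite[Section~5]{Boege}.

\section{Statement of the main result}
\label{sec:Main}

\begin{theorem} \label{Main}
Let $k \ge 2$ and let $\G L \subseteq \A_N$ have at most $k$ elements. There are
faces $F_1, \dots, F_m$ of dimension at most $3k-3$, with $m \le k$, such that for
every $\G M \subseteq \A_N$
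\[
  \bigwedge \G L \Rightarrow \bigvee \G M \;\text{ is valid}
  \quad\Longleftrightarrow\quad
  \bigwedge \G L|_{F_c} \Rightarrow \bigvee \G M|_{F_c}
  \;\text{ is valid for some $c$}.
\]
The faces depend only on~$\G L$, and not on the field or the setting.
\end{theorem}

Adapting the terminology of \cite{Stu94,Boege}, we call a set of valid rules
\emph{$k$-antecedentally complete} if its instances logically imply every valid
rule with at most $k$ antecedents, over every ground set. Theorem~\ref{Main} shows
that each such rule is a weakening of one instance of a small valid rule.

\begin{corollary} \label{Finite}
For every $k \ge 2$, the finitely many valid rules on at most $3k-3$ variables are
$k$-antecedentally complete. \qed
\end{corollary}

For regular Gaussians the valid rules on at most $k$ variables are not
$k$-antecedentally complete (Example~\ref{Cycle}). For $k=2$ the corollary yields
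the gaussoid axioms (Example~\ref{Two}).

\begin{corollary} \label{FPT}
Whether a rule with $k$ antecedents and encoding length $\ell$ is valid for
regular Gaussian distributions can be decided in time $2^{O(k^3)} \ell^{O(1)}$.
\end{corollary}

The next result concerns \emph{discrete} random variables, by which we mean those
with finitely many values.

\begin{theorem} \label{Discrete}
Let $k \ge 1$. Every rule with at most $k$ antecedents which is valid for discrete
random variables is a weakening of an instance of a rule on at most $3k$
variables which is valid for them and has a single consequent. All instances of
such a rule are valid for them as well.
\end{theorem}

Both theorems come from the following notion of faces in general position.
Families of faces are finite and indexed.

\begin{definition}
The \emph{slack} of a non-empty family $\G Q$ of faces is
\[
  \slack \G Q := \dim \hull \G Q + 2 - \sum_{F \in \G Q} (\dim F + 1).
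\]
A family is \emph{separated} if all its non-empty subfamilies have non-negative
slack.
\end{definition}

A single face has slack~$1$. Two faces are separated if the dimension of their
hull is at least the sum of their dimensions. For two CI~statements this means
that they lie in no common $3$-face, which is the main case of~\cite{Boege}.

\begin{theorem}[Amalgamation] \label{Amalgam}
Let $F_1, \dots, F_m$ be a separated family of faces of the $N$-cube. If
$\G G_c \subseteq \A_{F_c}$ and $\G G_c|_{F_c}$ is realizable for every~$c$, then
$\G G_1 \cup \dots \cup \G G_m$ is realizable.
\end{theorem}

The proof has two parts. The first is to find a matrix whose conditional
covariance matrices on the faces are prescribed up to scaling, and whose residual
spaces are linearly independent. If no two faces share a direction, a
block-diagonal matrix does this. We reduce to this case by repeatedly letting two
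variables become almost equal. In the limit the faces move to new positions in the
cube, and an exact solution near the limit can be recovered from a solution at the
limit. The second part is to remove all unwanted CI~statements. Independence of
the residual spaces provides enough deformations of the matrix to destroy every
statement outside the given faces.

\section{Separated families and shifting}
\label{sec:Shift}

We first cover a set of statements by a separated family of small faces.

\begin{lemma} \label{Cover}
Let $k \ge 2$. Any set of at most $k$ statements is covered by a separated family
of at most $k$ faces, each of dimension at most $3k-3$. Such a family can be found
in time $2^k (k|N|)^{O(1)}$.
\end{lemma}

\begin{proof}
Start with the statements themselves. As long as some subfamily has negative
slack, replace it by its hull. Such a subfamily has at least two members, so the
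process stops after fewer than $k$ rounds, each of which inspects at most $2^k$
subfamilies. The sum of $\dim F + 1$ over the family is at most $3k$ at the start
and drops by at least $2$ in every replacement. If a replacement occurs, all faces
therefore end up with dimension at most $3k-3$. Otherwise they have dimension~$2$.
\end{proof}

It is convenient to describe a face $F = (S|K)$ by its barycenter: put $F(v) = 1$
for $v \in K$, $F(v) = \frac12$ for $v \in S$ and $F(v) = 0$ otherwise. Fix
distinct $a,b \in N$. The \emph{shift} of a vertex is
\[
  Y^\flat := \begin{cases}
    (Y \setminus a) \cup b, & \text{if $a \in Y$ and $b \notin Y$}, \\
    Y, & \text{otherwise}.
  \end{cases}
\]
Suppose that $a$ and $b$ are not both directions of~$F$. Let $\pi_F$ be the
transposition of $a$ and $b$ if $F(a) > F(b)$, and the identity otherwise. Then
$Y^\flat = \pi_F(Y)$ for every vertex $Y$ of~$F$. So the shift maps $F$
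isomorphically onto the face $F^\flat := \pi_F(F)$, which satisfies
\[
  F^\flat(a) = \min(F(a),F(b)), \qquad F^\flat(b) = \max(F(a),F(b)).
\]
The shift $\G F^\flat$ of a family $\G F$ is defined member by member, provided
that no member has both $a$ and $b$ as directions. This is a variant of the
compression of Erdős, Ko and Rado~\cite{EKR}.

The next induction alternates between contracting a subfamily which is almost
tight and degenerating two coordinates. This pattern is borrowed from the proofs
of the GM-MDS conjecture in coding theory by Lovett~\cite{Lovett} and by Yildiz
and Hassibi~\cite{YH}.

\begin{proposition} \label{Reduction}
Let $\mathfrak C$ be a class of families of faces, over arbitrary ground sets,
with the following properties:
\begin{enumerate}[label=(R\arabic*)]
\item \label{R1} Families with pairwise disjoint sets of directions belong
to~$\mathfrak C$.
\item \label{R2} Let $\G Q$ be a non-empty subfamily of $\G F$ with hull~$H$. If
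$\mathfrak C$ contains $(F|_H)_{F \in \G Q}$ and the family obtained from $\G F$
by replacing $\G Q$ with~$H$, then it contains~$\G F$.
\item \label{R3} If a shift $\G F^\flat$ is defined and belongs to~$\mathfrak C$,
then so does~$\G F$.
\end{enumerate}
Then $\mathfrak C$ contains every separated family.
\end{proposition}

\begin{proof}
Let $\G F$ be a separated family of $m$ faces of the $N$-cube and put
$n_v = \sum_{F \in \G F} F(v)$. We use induction on~$m$ and, for fixed $m$
and~$N$, downward induction on $\sum_v n_v^2$, which takes finitely many values.

Suppose first that some subfamily $\G Q$ with $2 \le |\G Q| < m$ has slack at
most~$1$. Its hull $H$ then satisfies
$\dim H + 1 \le \sum_{F \in \G Q} (\dim F + 1)$. In a subfamily containing~$\G Q$,
replacing $\G Q$ with $H$ preserves the hull and hence does not decrease the
slack. So both families in \ref{R2} are separated. Both have fewer than $m$
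members, and we conclude $\G F \in \mathfrak C$.

Now assume that all such subfamilies have slack at least~$2$. By \ref{R1} we may
also assume that some $a \in N$ is a direction of two or more faces. Let $\G Q$
consist of all faces in $\G F$ with direction~$a$. Separation gives
\[
  \dim \hull \G Q \;\ge\; \sum_{F \in \G Q} \dim F + |\G Q| - 2
  \;\ge\; \sum_{F \in \G Q} \dim F.
\]
The last sum counts $a$ at least twice. Hence $\hull \G Q$ has a direction $b$
which is not a direction of any member of~$\G Q$. The shift with respect to $a$
and $b$ is thus defined on~$\G F$, and there are $F_0, F_1 \in \G Q$ with
\[
  (F_0(a),F_0(b)) = (\tfrac12, 0), \qquad (F_1(a),F_1(b)) = (\tfrac12, 1).
\]

We check that $\G F^\flat$ is separated. Shifting preserves the dimension of each
face and can remove only $a$ and $b$ from the directions of a hull. So slacks drop
by at most~$2$, which settles the proper subfamilies with at least two members.
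Single faces always have slack~$1$. Finally, $F_0$ has a vertex containing neither
$a$ nor $b$ and $F_1$ has a vertex containing both. The shift fixes these
vertices, so $a$ and $b$ remain directions of the hull of the whole family, whose
slack is unchanged.

The shift preserves $n_a + n_b$ and all other~$n_v$. Because of $F_0$ and~$F_1$,
the new value of $n_b$ exceeds the old values of both $n_b$ and~$n_a$. Hence
$\sum_v n_v^2$ increases. By induction $\G F^\flat \in \mathfrak C$, and \ref{R3}
completes the proof.
\end{proof}

\begin{example}
The statements $(12|)$ and $(12|34)$ are separated. The shift with
$(a,b) = (1,3)$ turns them into $(23|)$ and $(12|34)$. The shift with
$(a,b) = (2,4)$ then gives $(34|)$ and $(12|34)$, which have no direction in
common.
\end{example}

\section{Prescribing conditional covariance matrices}
\label{sec:Free}

Write $M \sim M'$ if $M' = DMD$ for an invertible diagonal matrix~$D$. This
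relation preserves admissibility and the CI~structure.

\begin{definition}
Let $F_c = (S_c|K_c)$, $c = 1, \dots, m$, be faces of the $N$-cube and let $M_c$
be admissible matrices indexed by~$S_c$. A \emph{witness} for these data is an
admissible matrix $\Sigma$ indexed by $N$ such that $\Sigma_{F_c} \sim M_c$ for
all $c$ and the sum of the residual spaces $\G X_{F_c}$ is direct. The family is
\emph{free} if a witness exists for every choice of the~$M_c$.
\end{definition}

We will verify \ref{R1}--\ref{R3} for free families. The following lemma turns
approximate solutions into exact ones. Unlike the implicit function theorem, it
needs no extension of the field. Let $\Sigma$ be a symmetric matrix over~$\G O$
and let $U_c, V_c$, $c = 1, \dots, m$, be matrices over $\G O$ with the same rows
as~$\Sigma$, such that $U_c^T \Sigma U_c$ is invertible over~$\G O$. Let
$X_c(\Sigma)$ be the unique matrix of the form $V_c + U_c P$ with
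$U_c^T \Sigma X_c(\Sigma) = 0$ and put
\[
  G_c(\Sigma) := X_c(\Sigma)^T \, \Sigma \, X_c(\Sigma).
\]
If $U_c$ and $V_c$ consist of the unit vectors of $K_c$ and~$S_c$, then the
columns of $X_c(\Sigma)$ are the residuals of $F_c$ and
$G_c(\Sigma) = \Sigma_{F_c}$.

\begin{lemma} \label{Correction}
Suppose that the columns of $X_1(\Sigma), \dots, X_m(\Sigma)$ together are
linearly independent modulo~$\eps$. Let $r \ge 1$ and let $T_c$ be symmetric
matrices over $\G O$ with $T_c \equiv G_c(\Sigma) \pmod{\eps^r}$. Then there is a
symmetric matrix $\Sigma' \equiv \Sigma \pmod{\eps^r}$ over $\G O$ with
$G_c(\Sigma') = T_c$ for all~$c$.
\end{lemma}

\begin{proof}
It suffices to achieve $G_c(\Sigma') = T_c$ for one index $c$ without changing the
other~$G_d$. The hypotheses then hold for~$\Sigma'$ and the step can be repeated.
Abbreviate $X_d = X_d(\Sigma)$. Since $\G O$ is local, the matrix
$(X_1 \cdots X_m)$ has a left inverse over~$\G O$. So there is a matrix $W$ with
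$W^T X_c = I$ and $W^T X_d = 0$ for $d \ne c$. Put
\[
  A = U_c^T \Sigma U_c, \qquad B = U_c^T W, \qquad R = B^T A^{-1} B, \qquad
  Z = T_c - G_c(\Sigma),
\]
and let $C = Z(I - RZ)^{-1} = (I - ZR)^{-1} Z$. This matrix is symmetric and
divisible by~$\eps^r$. We claim that $\Sigma' = \Sigma + WCW^T$ works.

For $d \ne c$ we have $\Sigma' X_d = \Sigma X_d$, so neither $X_d$ nor $G_d$
changes. The Gram matrix of $\Sigma'$ on the columns of $(X_c \;\; U_c)$ is
\[
  \begin{pmatrix} G_c(\Sigma) + C & CB^T \\ BC & A + BCB^T \end{pmatrix},
\]
and $G_c(\Sigma')$ is the Schur complement of its lower right block. From
$(A + BCB^T) A^{-1} B = B(I + CR)$ we get
$(A + BCB^T)^{-1} B = A^{-1} B (I + CR)^{-1}$. Therefore
\[
  G_c(\Sigma') - G_c(\Sigma) = C - CR(I + CR)^{-1} C = (I + CR)^{-1} C = Z,
\]
where the last equality restates $C(I - RZ) = Z$.
\end{proof}

As in the theory of algebraic shifting~\cite{Kalai}, the combinatorial shift is a
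limit of linear coordinate changes. This allows us to undo it.

\begin{lemma} \label{Unshift}
If a shift $\G F^\flat$ is defined and free, then $\G F$ is free.
\end{lemma}

\begin{proof}
Let $g$ be the automorphism of $\K(\eps)^N$ with $g e_a = e_b + \eps e_a$ which
fixes the other unit vectors. For every $Y \subseteq N$, the space $gE_Y$ has a
basis over $\G O$ which reduces modulo $\eps$ to the unit vectors of~$Y^\flat$. If
$ab \subseteq Y$, take the unit vectors of~$Y$, and otherwise their images
under~$g$.

Let $F_c = (S_c|K_c)$ be the members of $\G F$ and $\pi_c = \pi_{F_c}$. Take the
above basis of $gE_{K_c}$ as the columns of~$U_c$. For $s \in S_c$ define the
column $v_s$ of $V_c$ and a scalar $\delta_s$ by
\[
  (v_s, \delta_s) = \begin{cases}
    (e_a, \eps), & \text{if $s = a$ and $b \in K_c$}, \\
    (e_a, -\eps), & \text{if $s = b$ and $a \in K_c$}, \\
    (g e_s, 1), & \text{otherwise}.
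  \end{cases}
\]
In each case
\begin{equation} \label{eq:frame}
  g e_s \in \delta_s v_s + gE_{K_c}
  \qquad\text{and}\qquad
  v_s \equiv e_{\pi_c(s)} \pmod \eps.
\end{equation}
Thus $U_c$ and $V_c$ reduce to the unit vectors of the conditioning set and of the
directions of~$F_c^\flat$.

Given matrices~$M_c$, relabel them by $\pi_c$ and choose a witness $\Gamma$
over~$\K$ for~$\G F^\flat$. Modulo~$\eps$, the columns of $X_c(\Gamma)$ are the
residuals of~$F_c^\flat$, so all these columns together are independent. Moreover
$G_c(\Gamma)$ is congruent to a matrix $T_c \sim M_c$ over~$\K$.
Lemma~\ref{Correction} provides $\Gamma' \equiv \Gamma \pmod \eps$ with
$G_c(\Gamma') = T_c$ for all~$c$.

Put $\Sigma = g^T \Gamma' g$. Computing in the above basis of~$gE_Y$, we see that
$\det \Sigma_Y$ is a non-zero square times an element of $\G O$ with constant term
$\det \Gamma_{Y^\flat}$. So $\Sigma$ is admissible over~$\K(\eps)$. The image
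under $g$ of its residual $x_{s|K_c}$ lies in $g e_s + gE_{K_c}$ and is
$\Gamma'$-orthogonal to~$gE_{K_c}$. By \eqref{eq:frame} it is $\delta_s$ times the
column $s$ of~$X_c(\Gamma')$. Consequently the residuals of all the $F_c$ are
independent and $\Sigma_{F_c} \sim T_c \sim M_c$. Specializing $\eps$ gives a
witness over~$\K$.
\end{proof}

\begin{proposition} \label{Free}
Every separated family is free.
\end{proposition}

\begin{proof}
We apply Proposition~\ref{Reduction}. For \ref{R1}, take the block-diagonal matrix
with blocks $M_c$ and an identity block on the remaining elements. Then
$x_{s|K_c} = e_s$ for all $s \in S_c$, so this is a witness.

For \ref{R2}, let $M_H$ be a witness for the faces $F|_H$, $F \in \G Q$, and their
given matrices. Then let $\Sigma$ be a witness for the family in which $H$
replaces~$\G Q$, with $M_H$ prescribed on~$H$. Since $\Sigma_H \sim M_H$, the
matrix $\Sigma_H$ is also a witness for the faces~$F|_H$. By the identification of
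residuals in Section~\ref{sec:Prelim}, the matrices $\Sigma_F$, $F \in \G Q$, are
as prescribed, and the spaces $\G X_F$, $F \in \G Q$, form a direct sum
inside~$\G X_H$. Hence $\Sigma$ is a witness for~$\G F$. Property \ref{R3} is
Lemma~\ref{Unshift}.
\end{proof}

\section{Proof of the main theorem}
\label{sec:Proof}

Let $F_c = (S_c|K_c)$ and $\G G_c$, $c = 1, \dots, m$, be as in
Theorem~\ref{Amalgam} and let $M_c$ realize $\G G_c|_{F_c}$. By
Proposition~\ref{Free} witnesses exist. Fix a witness $\Sigma$ for which
$\CIS{\Sigma}$ is inclusion-minimal and write $\G X_c = \G X_{F_c}$. We have
$\CIS{\Sigma} \cap \A_{F_c} = \G G_c$, and it remains to show that $\Sigma$
satisfies no statement outside the faces.

\begin{lemma} \label{Plane}
For every $(ij|K) \in \CIS{\Sigma}$ there is an index $c$ such that $x_{i|K}$ and
$x_{j|K}$ both lie in~$\G X_c$.
\end{lemma}

\begin{proof}
Put $x = x_{i|K}$ and $y = x_{j|K}$. These vectors are linearly independent. Let
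$F$ be any face, let $X$ be the matrix of its residuals and let $\Delta$ be a
symmetric matrix over~$\K$. If $\Sigma' \equiv \Sigma + \eps\Delta \pmod{\eps^2}$
is symmetric, then
\begin{equation} \label{eq:derivative}
  \Sigma'_F \equiv \Sigma_F + \eps X^T \Delta X \pmod{\eps^2}.
\end{equation}
Indeed, the Schur complement may be computed in the basis formed by $X$ and the
unit vectors of the conditioning set, where the off-diagonal blocks are divisible
by~$\eps$.

Let $X_c$ be the matrix of residuals of~$F_c$. Call $\Delta$ \emph{tangent} if
there are diagonal matrices $\Lambda_c$ with
\[
  X_c^T \Delta X_c = \Lambda_c \Sigma_{F_c} + \Sigma_{F_c} \Lambda_c
  \qquad\text{for all $c$}.
\]
For such a~$\Delta$, apply Lemma~\ref{Correction} with $r = 2$ to
$\Sigma + \eps\Delta$ and
$T_c = (I + \eps\Lambda_c) \Sigma_{F_c} (I + \eps\Lambda_c)$, as
\eqref{eq:derivative} permits. The resulting matrix $\Sigma'$ reduces to $\Sigma$
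modulo~$\eps$, so it is a witness over $\K(\eps)$ with
$\CIS{\Sigma'} \subseteq \CIS{\Sigma}$. It specializes to a witness over $\K$ with
the same CI~structure. By minimality $(ij|K) \in \CIS{\Sigma'}$, and
\eqref{eq:derivative} for the face $(ij|K)$ gives
\begin{equation} \label{eq:normal}
  x^T \Delta y = 0 \qquad\text{for every tangent $\Delta$}.
\end{equation}

Choose a complement $\G X_0$, so that
$\K^N = \G X_0 \oplus \G X_1 \oplus \dots \oplus \G X_m$, and decompose
$x = \sum x^c$ and $y = \sum y^c$ accordingly. Every symmetric bilinear form which
vanishes on $\G X_c \times \G X_c$ for all $c \ge 1$ is tangent. In particular the
pairing between two different summands is arbitrary, and \eqref{eq:normal} yields
\begin{equation} \label{eq:tensor}
  x^c \otimes y^d + y^c \otimes x^d = 0 \qquad\text{for all $c \ne d$}.
\end{equation}
If $x^c$ and $y^c$ are independent for some~$c$, then all other components vanish
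by~\eqref{eq:tensor}. The index $c$ is not~$0$, since there would be a symmetric
form on $\G X_0$ which is non-zero on $(x,y)$. This is the desired conclusion.

Otherwise we can write $x^c = \lambda_c z^c$ and $y^c = \mu_c z^c$ for every~$c$.
As $x$ and $y$ are independent, there are $c \ne d$ with $z^c, z^d \ne 0$ and
$\lambda_c\mu_d - \mu_c\lambda_d \ne 0$. We may assume $c \ne 0$. By
\eqref{eq:tensor} we have $\lambda_c\mu_d + \mu_c\lambda_d = 0$, so
$2\lambda_c\mu_d = -2\mu_c\lambda_d \ne 0$ and hence $2\lambda_c\mu_c \ne 0$. Write
$z^c = X_c z$. For $s \in S_c$, take the tangent form which is supported on
$\G X_c \times \G X_c$ and for which $\Lambda_c$ has a single non-zero entry $1$
in position~$s$. Then \eqref{eq:normal} reads
\[
  2 \lambda_c \mu_c \, z_s \, (\Sigma_{F_c} z)_s = 0.
\]
So $\Sigma_{F_c} z$ vanishes on the support of $z \ne 0$. The principal submatrix
of $\Sigma_{F_c}$ on this support is singular, which contradicts admissibility.
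\end{proof}

\begin{proof}[Proof of Theorem~\ref{Amalgam}]
Let $(ij|K) \in \CIS{\Sigma}$, let $c$ be its index from Lemma~\ref{Plane} and put
$x = x_{i|K} \in \G X_c$. From $x_i = 1$ we get $i \in K_cS_c$, and from
$(\Sigma x)_i \ne 0$ we get $i \notin K_c$. The same applies to~$j$. Thus the two
directions of any statement in $\CIS{\Sigma}$ are directions of the face which
Lemma~\ref{Plane} assigns to it.

Suppose that $r \in K \setminus K_cS_c$. Then $x_r = 0$, so
$x = x_{i|K \setminus r}$. Since $(\Sigma x)_r = 0$, the statement
$(ir|K \setminus r)$ lies in $\CIS{\Sigma}$ by~\eqref{eq:res}. One of its
residuals is~$x$ and the sum of the residual spaces is direct, so its index is
again~$c$. This gives $r \in S_c$, a contradiction.

Suppose next that $r \in K_c \setminus K$. Then $r \ne i$ and $(\Sigma x)_r = 0$,
so $(ir|K) \in \CIS{\Sigma}$. This statement also has $x$ as a residual, and we
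reach the contradiction $r \in S_c$ in the same way.

Hence $K_c \subseteq K \subseteq K_cS_c$ and $ij \subseteq S_c$, that is,
$(ij|K) \in \A_{F_c}$. Therefore $\CIS{\Sigma} = \G G_1 \cup \dots \cup \G G_m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Main}]
Cover $\G L$ by faces $F_1, \dots, F_m$ according to Lemma~\ref{Cover}. If the
restricted rule on some $F_c$ is valid, then the given rule is a weakening of one
of its instances and is valid. If none is valid, then for each $c$ there is a set
$\G G_c \subseteq \A_{F_c}$ with $\G G_c|_{F_c}$ realizable which contains
$\G L \cap \A_{F_c}$ and is disjoint from~$\G M$. The union of these sets contains
$\G L$, is disjoint from $\G M$ and is realizable by Theorem~\ref{Amalgam}. So the
given rule is invalid.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{FPT}]
Compute the faces by Lemma~\ref{Cover} and restrict the rule to them. A restricted
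rule is invalid if and only if a certain system of $s = 2^{O(k)}$ sign conditions
on minors has a real solution. These are polynomials of degree $d = O(k)$ in
$v = O(k^2)$ unknowns, with integer coefficients of bit length $\tau = k^{O(1)}$.
Such a system can be decided in time $\tau^{O(1)} (sd)^{O(v)}$
by~\cite{Renegar}, which is $2^{O(k^3)}$.
\end{proof}

For discrete random variables no limit is needed, because a shift can be undone
exactly with a one-time pad. We write $\CIS{\xi}$ for the CI~structure of a
discrete random vector~$\xi$.

\begin{lemma} \label{DiscreteFree}
Let $F_c = (S_c|K_c)$ be a separated family and let $\eta^c$ be discrete random
vectors indexed by~$S_c$. There is a discrete random vector $\xi$ indexed by $N$
with $\CIS{\xi}|_{F_c} = \CIS{\eta^c}$ for all~$c$.
\end{lemma}

\begin{proof}
We apply Proposition~\ref{Reduction} to the class of families for which the
conclusion holds for all~$\eta^c$. For \ref{R1}, join the $\eta^c$ independently
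and make the remaining variables constant. Property \ref{R2} holds because a minor
of a minor is a minor. For \ref{R3}, let $\zeta$ be a solution for $\G F^\flat$
and the relabeled~$\eta^c$. We may assume that $\zeta_a$ takes values
in~$\mathbb Z/q$. Let $\rho$ be uniform on $\mathbb Z/q$ and independent
of~$\zeta$, and put
\[
  \xi_a = (\zeta_b, \zeta_a + \rho), \qquad \xi_b = (\zeta_b, \rho), \qquad
  \xi_v = \zeta_v \quad\text{for $v \notin ab$}.
\]
The Shannon entropies satisfy $H(\xi_Y) = H(\zeta_{Y^\flat}) + \chi(Y) \log q$,
where $\chi(Y) = 1$ if $Y$ meets $ab$ and $\chi(Y) = 0$ otherwise. A statement
$(ij|K)$ holds if and only if
$H(\xi_{iK}) + H(\xi_{jK}) - H(\xi_{ijK}) - H(\xi_K) = 0$. On each $F_c$ the
function $\chi$ depends on at most one direction, so it cancels from this
expression. Hence a statement in $F_c$ holds for $\xi$ if and only if its shift
holds for~$\zeta$.
\end{proof}

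\begin{proof}[Proof of Theorem~\ref{Discrete}]
Let $\bigwedge \G L \Rightarrow \bigvee \G M$ be valid with $|\G L| \le k$.
Constant variables satisfy all statements, and pairing the components of two
independent random vectors intersects their CI~structures. Hence $\G L$ implies a
single statement $\alpha \in \G M$. Cover $\G L \cup \{\alpha\}$ by a separated
family of faces of dimension at most $3(k+1) - 3 = 3k$, and let $F$ be a member
containing~$\alpha$. If $\bigwedge \G L|_F \Rightarrow \alpha|_F$ had a
counterexample, we could place it on $F$ and constant vectors on the other faces.
Lemma~\ref{DiscreteFree} would then give a vector satisfying $\G L$ but
not~$\alpha$. So this small rule is valid, and the given rule is a weakening of
one of its instances. Finally, an instance of a valid rule with one consequent is
valid, as one sees by conditioning on each value of the added set.
\end{proof}

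\section{Remarks and examples}
\label{sec:Remarks}

Lemma~\ref{Cover} and Theorem~\ref{Amalgam} also show that a CI~structure with
$k \ge 2$ elements is realizable as soon as its minors of dimension at most $3k-3$
are. In particular, a non-realizable structure on $n$ variables all of whose
proper minors are realizable contains at least $n/3 + 1$ statements.

\begin{example}[Two antecedents] \label{Two}
There are eleven gaussoids on three elements \cite[Section~2]{Geometry}, and they
are realizable in every setting. The empty one and the six singletons are covered
by Theorem~\ref{Amalgam} with a single $2$-face. The other four are realized by
block-diagonal matrices. So Corollary~\ref{Finite} shows that the gaussoid axioms
are two-antecedentally complete. This was proved in \cite{Boege} for fields of
characteristic zero, and it now holds for all infinite fields. The realizations
in~\cite{Boege} can moreover be taken arbitrarily close to the identity matrix.
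Our construction does not give this.
\end{example}

From now on we consider regular Gaussians over~$\R$. The lower bound comes from
Studený's cyclic rules~\cite{Stu92}, which were used for Gaussians
in~\cite{Simecek}. We include the verification.

\begin{example}[$k+1$ variables are necessary] \label{Cycle}
Let $k \ge 2$ and $N = \{0, 1, \dots, k\}$, and put
\[
  \G C' = \{ (0i|i+1) : 1 \le i < k \}, \qquad \G C = \G C' \cup \{ (0k|1) \}.
\]
A correlation matrix $(\sigma_{ij})$ satisfying $\G C$ has
$\sigma_{01} = \sigma_{12}\sigma_{23} \cdots \sigma_{k1} \sigma_{01}$ and hence
$\sigma_{01} = 0$. So $\bigwedge \G C \Rightarrow (01|)$ is a valid rule with $k$
antecedents, and the structure $\G C$ violates it. We claim that all proper minors
of $\G C$ are realizable. Then $\G C$ satisfies all instances of valid rules on at
most $k$ variables, and these rules are not $k$-antecedentally complete.

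A proper face misses a statement of~$\G C$, so by cyclic symmetry it suffices to
realize~$\G C'$. Take a unit diagonal, let $\sigma_{0k}$ and $\sigma_{ij}$,
$1 \le i < j \le k$, be small generic parameters and set
$\sigma_{0i} = \sigma_{i,i+1}\sigma_{0,i+1}$ for $i < k$. Thus $\sigma_{0i}$ is a
monomial of degree $k-i+1$. The conditional covariance of $i$ and $j$ given $K$ is
the power series
\[
  \sigma_{ij} - \sum_{l \in K} \sigma_{il}\sigma_{lj}
  + \sum_{l \ne l' \in K} \sigma_{il}\sigma_{ll'}\sigma_{l'j} - \dotsb.
\]
If $\sigma_{ij}$ is a parameter, it is the only linear term. So let $j = 0$ and
$i < k$, and let $t = \max K$. If $K$ is empty or $t < i$, the unique term of
lowest degree is~$\sigma_{0i}$. If $t > i+1$, it is $-\sigma_{it}\sigma_{0t}$. If
$t = i+1$, the part of degree $k-i+2$ is
$\sigma_{0t} \sum_{l \in K \setminus t} \sigma_{il}\sigma_{lt}$, which vanishes
only for $K = \{i+1\}$. Hence the matrix realizes exactly~$\G C'$.
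\end{example}

A \emph{global} statement $(I,J|K)$, for disjoint sets $I,J,K$, is the conjunction
of all $(ij|L)$ with $i \in I$, $j \in J$ and
$K \subseteq L \subseteq IJK \setminus ij$. Studený's theorem~\cite{Stu94} counts
global antecedents, and the difference is discussed in \cite[Section~7]{Boege}.
With this way of counting, rules on a bounded number of variables do not suffice.

\begin{example}[Three global antecedents]
Let $N = aBCD$ be a disjoint union with $|B| = |C| = |D| = n$, and let $\G G$
consist of the elementary statements in $(a,B|C)$, $(a,C|D)$ and $(a,D|B)$. For a
Gaussian satisfying them,
\[
  \Var(a|C) = \Var(a|BC) \le \Var(a|B) = \Var(a|BD) \le \Var(a|D)
  = \Var(a|CD) \le \Var(a|C).
\]
Equality holds throughout, which gives $(ac|B) \notin \G G$ for $c \in C$. On the
other hand, a face of dimension less than $n$ meets at most one of the faces
$(aB|C)$, $(aC|D)$ and $(aD|B)$. On each of these $\G G$ is realized by a generic
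block-diagonal matrix. By Theorem~\ref{Amalgam} for a single face, all minors of
$\G G$ of dimension less than $n$ are realizable. The example also shows that
separation is close to the right condition: the three faces have a hull of
dimension $3n+1$, where separation asks for $3n+4$.
\end{example}

Finiteness is restored if the axioms may themselves speak about sets. A
\emph{scheme} is a rule whose statements are global statements about unions of
pairwise disjoint set variables, some of which may have prescribed cardinalities.
It is valid if all substitutions are. The gaussoid axioms are schemes in which
$i,j,k$ have cardinality one and $L$ is arbitrary. The following argument is
independent of the previous sections and gives no explicit bound.

\begin{proposition} \label{Global}
For every $k$, there are finitely many valid schemes which imply all rules with at
most $k$ global antecedents that are valid for regular Gaussians.
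\end{proposition}

\begin{proof}
Each antecedent $(I,J|K)$ divides $N$ into four parts. Their common refinement has
blocks~$B_p$, possibly empty, indexed by $P = \{1,2,3,4\}^k$, and the antecedents
become a fixed set $\G L$ of global statements over~$P$. Let $T(\Sigma)$ be the
set of global statements over $P$ which hold for the blocks under~$\Sigma$. For
$\nu \in \mathbb N^P$, let $\G T(\nu)$ collect the sets
$T(\Sigma) \supseteq \G L$ which occur with block sizes~$\nu$. Adding an
independent variable to a block does not change~$T(\Sigma)$, so $\G T$ is
increasing. There are finitely many possible sets~$T$, and by Dickson's lemma each
occurs for finitely many minimal~$\nu$. Hence there is an $n$ such that
$\G T(\nu)$ is unchanged when all entries of $\nu$ are truncated at~$n$.

For each $\nu \in \{0, \dots, n\}^P$ take the formula
$\bigwedge \G L \Rightarrow \bigvee_{T \in \G T(\nu)} \bigwedge T$, where
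$|B_p| = \nu_p$ is prescribed if $\nu_p < n$ and $|B_p|$ is arbitrary otherwise.
It is valid and equivalent to finitely many schemes. Add the gaussoid axioms. A
structure $\G G$ which satisfies these schemes and the antecedents satisfies
$T(\Sigma) \supseteq \G L$ for some $\Sigma$ with the given block sizes. Linear
changes of coordinates inside the blocks preserve~$T(\Sigma)$. After a generic
such change, every statement of $\CIS{\Sigma}$ persists under all further ones. It
suffices to prove $\CIS{\Sigma} \subseteq \G G$, since $\CIS{\Sigma}$ satisfies a
consequent of every valid rule with these antecedents.

Let $(ij|K) \in \CIS{\Sigma}$ and let $\xi$ have covariance matrix~$\Sigma$. Then
$i$ and $j$ lie in different blocks, for otherwise replacing $\xi_j$ by
$\xi_i + \xi_j$ would destroy the statement. We use induction on the number of
blocks which meet $K$ without being contained in it. If there is none, permuting
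within blocks shows that the blocks of $i$ and $j$ are independent given~$K$. This
is recorded in~$T(\Sigma)$, so $(ij|K) \in \G G$. Otherwise let $B$ be such a
block, condition on $K' = K \setminus B$ and let $V$ be the span of~$\xi_B$, with
the conditional covariance as inner product.

If $i \in B$, a change of basis makes the residual of $\xi_i$ given $K \cap B$ an
arbitrary non-zero vector of~$V$. So $(jb|K') \in \CIS{\Sigma}$ for all $b \in B$.
The case $j \in B$ is symmetric. If $i,j \notin B$, let $u$ and $v$ be the
projections of $\xi_i$ and $\xi_j$ to~$V$. Then
$\langle u, \Pi v \rangle = \langle \xi_i, \xi_j \rangle$ for all orthogonal
projections $\Pi$ of $V$ of rank $|K \cap B|$. As $0 < |K \cap B| < \dim V$, all
eigenvalues of $uv^T + vu^T$ are equal. Two of them are
$\langle u,v \rangle \pm \|u\| \|v\|$, so without loss of generality $v = 0$, and
then $\langle \xi_i, \xi_j \rangle = 0$. In every case, possibly after exchanging
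$i$ and~$j$, we have $(jb|K') \in \CIS{\Sigma}$ for all $b \in iB$. These
statements lie in $\G G$ by induction, and repeated use of the second gaussoid
axiom gives $(ij|K) \in \G G$.
\end{proof}

Let $w(k)$ be the least number such that the valid rules on at most $w(k)$
variables are $k$-antecedentally complete for regular Gaussians. We have shown
\[
  k + 1 \;\le\; w(k) \;\le\; 3k - 3 \qquad\text{for all $k \ge 2$}.
\]
The two bounds meet only for $k = 2$.

\begin{question}
What is the exact value of~$w(k)$? In particular, do the rules on four variables
found in~\cite{LM} imply all valid rules with three antecedents?
\end{question}

The construction in Lemma~\ref{DiscreteFree} enlarges the state spaces and creates
events of probability zero. This leaves two further classes of distributions open.

\begin{question}
Does Theorem~\ref{Discrete} have an analogue for binary random variables, or for
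strictly positive discrete distributions?
\end{question}

\end{document}
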